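\documentclass[11pt]{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OT}{{\Omega_T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\PPsi}{\mathbf{\Psi}}
\newcommand{\Pa}{P_\alpha}
\newcommand{\oP}{\overline{P_\alpha}}
\newcommand{\tg}{{\tilde\gamma}}
\newcommand{\osc}{\mathcal{Q}}
\newcommand{\Cw}{C_{\mathrm{w}}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\weakstar}{\overset{\ast}{\rightharpoonup}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
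\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Heat Kernel Derivation of the Effective Equations for a Liquid-Vapor Flow Model with Oscillating Initial Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rohde and Wendt proved that weak solutions of a parabolic relaxation of the Navier--Stokes--Korteweg system with oscillating initial densities converge to an effective model, in which a kinetic equation governs the Young measure of the density. We give a short and elementary proof of the full theorem. It rests on one estimate, obtained by testing the momentum equation with the gradient of a heat kernel regularization of a bounded function of the density. This estimate yields the weak continuity of the effective viscous flux and, together with an explicit test field near the boundary, the higher integrability of the pressure. The Bogovskii operator, Riesz transforms and the div-curl lemma are not needed.
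\end{abstract}

\section{Introduction}

Let a viscous compressible fluid with a liquid and a vapor phase fill a bounded domain $\Omega\subseteq\RR^3$ during a time interval $(0,T)$, and put $\OT:=(0,T)\times\Omega$. In the parabolic Navier--Stokes--Korteweg (PNSK) model of \cite{HKMR}, the density $\rho\geq0$, the velocity $\uu$ and an order parameter $c$ solve
\begin{equation}\label{PNSK}
\begin{aligned}
&\partial_t\rho+\Div(\rho\uu)=0,\\
&\partial_t(\rho\uu)+\Div(\rho\uu\otimes\uu)+\nabla\Pa(\rho)-\mu\Delta\uu-(\lambda+\mu)\nabla\Div\uu-\alpha\rho\nabla c=0,\\
&\beta\partial_tc-\kappa\Delta c+\alpha(c-\rho)=0
\end{aligned}
\end{equation}
in $\OT$, with
\begin{equation}\label{IBC}
(\rho,\uu,c)(0)=(\rho^0,\uu^0,c^0)\ \text{ in }\Omega,\qquad \uu=0,\quad\nabla c\cdot\mathbf n=0\ \text{ on }[0,T]\times\partial\Omega.
\end{equation}
The coefficients $\mu,\lambda,\kappa,\alpha,\beta$ are positive constants, and $\Pa(r):=P(r)+\frac\alpha2r^2$. The pressure function $P$ may be non-monotone, for instance of Van-der-Waals type.

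A state with many phase boundaries is modeled by a sequence of rapidly oscillating initial densities. Rohde and Wendt \cite{RW} showed that, in the limit, the density is described by a Young measure $\nu=\nu_{(t,x)}(\mathrm d\xi)$ with
\begin{equation}\label{kinetic strong}
\partial_t\nu+\Div(\nu\uu)+\partial_\xi\bigl((\osc-\Div\uu)\xi\nu\bigr)+(\osc-\Div\uu)\nu=0,
\qquad \osc:=\frac{\oP-\Pa(\xi)}{\lambda+2\mu}.
\end{equation}
The equations \eqref{PNSK} persist with $\rho=\langle\nu,\xi\rangle$ and with $\oP:=\langle\nu,\Pa\rangle$ as the pressure. For the compressible Navier--Stokes equations, this way of studying density oscillations goes back to Serre \cite{Se} and Hillairet \cite{Hi}; see also \cite{Tz}. The solutions considered in \cite{RW} were postulated there, and an existence theory has since been given in \cite{OW}.

The theorem of \cite{RW} has two difficult ingredients. The first is a bound for the pressure in $L^\delta(\OT)$ with $\delta>1$. It is obtained there, following \cite{FP,FNP}, from the Bogovskii operator, its estimate in a negative norm and Friedrichs' commutator lemma. The second is the weak continuity of the effective viscous flux
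\begin{equation}\label{def G}
G:=\Pa(\rho)-(\lambda+2\mu)\Div\uu,
\end{equation}
which is due to Lions \cite{L98}. It is quoted in \cite{RW} from \cite[Proposition~7.36]{NS} and depends on a compensated compactness property of Riesz transforms.

In this paper we derive both ingredients from one inequality. Let $S_s$ denote convolution with the heat kernel at time $s$, let $g=b(\rho)$ with $b$ and $rb'(r)$ bounded, and let $\varphi$ be a Lipschitz function vanishing on $\partial\Omega$. We show that
\begin{equation}\label{key intro}
\Bigl|\int_\OT\varphi\,G\,(g-S_sg)\Bigr|\leq Cs^{1/4},\qquad 0<s\leq1.
\end{equation}
Since $\partial_sS_sg=\Div\nabla S_sg$, it suffices to test the momentum equation with $\varphi\nabla S_sg$ and to integrate in $s$. The field $\nabla S_sg$ is smooth in space, and the inequalities of H\"older, Young and Sobolev control all terms. Weak continuity of $G$ follows because $S_sg$ converges strongly along a sequence of solutions. The pressure bound follows by taking for $g$ a smoothed indicator function of $\{\rho\geq M\}$, for which $S_sg$ is uniformly small, and adding a boundary layer estimate.

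Several ideas in this argument have earlier sources. Formally $\nabla\Delta^{-1}g=-\int_0^\infty\nabla S_sg\dd s$, so our test field is a single scale of the one used by Lions \cite{L98}. Combining its time derivative with the convective term into a commutator is also his idea. We bound the commutator by velocity increments, as DiPerna and Lions \cite{DL} do; the heat semigroup is used for such commutators in \cite{AT}. Quantitative forms of the effective flux argument appear in the work of Bresch and Jabin \cite{BJ}. The separate treatment of the pressure near the boundary is a known device as well, see \cite{L99,Ku}.

The closest works are two recent preprints on the harder problem of existence for small adiabatic exponents. Hong, Peng and Zhu \cite[Lemma~4.2]{HPZ} use kernel bounds to estimate a high-frequency remainder of the flux on the torus, and \eqref{key intro} is an estimate of this type. They first obtain a pressure tail bound by a separate construction based on optimal transport. Liu and Zhang \cite[Section~2]{LZ} draw an interior pressure bound and the flux identity from one test identity, which uses $\nabla\Delta^{-1}$ and a fractional estimate for Riesz commutators. The simplification offered here is that a single estimate for bounded $b$, proved without singular integrals, serves both purposes. In particular, we use neither unbounded renormalizations nor a second test of the limit equation.

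Section~\ref{Sec2} fixes the class of pressures and the notion of solution, and Section~\ref{Sec3} states the theorem. Section~\ref{Sec4} contains \eqref{key intro} and the pressure bound. The limit is taken in Section~\ref{Sec5}, and Section~\ref{Sec6} has concluding comments. The general compactness results that we need are collected in Appendix~\ref{App}. No result of \cite{RW}, and no other result on fluid equations, is used in the proof.

\section*{Notations}

We abbreviate $L^p(0,T;L^q(\Omega))$ by $L^pL^q$, and likewise $L^pH^k$, also for vector-valued functions. Integrals over $\Omega$ and $\OT$ are taken with respect to Lebesgue measure. The space $\Cw([0,T];L^q(\Omega))$ consists of the weakly continuous functions; $v_n\to v$ in this space means that $\int_\Omega v_n\phi\to\int_\Omega v\phi$ uniformly on $[0,T]$ for each $\phi\in L^{q'}(\Omega)$. We put $d(x):=\operatorname{dist}(x,\partial\Omega)$ and $D_t:=\partial_t+\uu\cdot\nabla$. A regular boundary is understood to be of class $C^2$; see Remark~\ref{rem boundary} for weaker assumptions.

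\section{Admissible Pressure Functions and Weak Solutions}\label{Sec2}

Both definitions in this section are those of \cite{RW}.

\begin{definition}[Admissible pressure function]
A non-negative $P\in C^1([0,\infty))$ is admissible with growth rate $\gamma\in(1,\infty)$ if $P(0)=0$ and $r^{1-\gamma}P'(r)$ has a finite positive limit as $r\to\infty$.
\end{definition}

We set $\tg:=\max\{2,\gamma\}$ and $W(r):=r\int_1^rP(z)z^{-2}\dd z$, which extends continuously by $W(0)=0$. By l'H\^opital's rule, $r^{-\gamma}P(r)$ and $r^{-\gamma}W(r)$ have finite positive limits at infinity. Hence
\begin{equation}\label{growth}
C^{-1}r^\gamma-C\leq W(r)\leq C(1+r^\gamma),\qquad 0\leq\Pa(r)\leq C(1+r^\tg)\qquad(r\geq0).
\end{equation}
We extend $\Pa$ by zero to $r<0$. Let $\mathcal F$ be the space of all $b\in C^1(\RR)$ such that $b'(r)=0$ for large $r$. For $b\in\mathcal F$ we write
\[
B(r):=rb'(r)-b(r),\qquad \|b\|_*:=\sup_{r\geq0}\bigl(|b(r)|+|rb'(r)|\bigr)<\infty.
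\]

\begin{definition}[Finite energy weak solutions]\label{def sol}
Let $0\leq\rho^0\in L^\tg(\Omega)$, $\uu^0\in L^{\frac{2\tg}{\tg-1}}(\Omega)$ and $c^0\in H^1(\Omega)$. A finite energy weak solution of \eqref{PNSK}--\eqref{IBC} on $[0,T]$ is a triple $(\rho,\uu,c)$ with
\begin{equation}\label{regularity}
\begin{gathered}
0\leq\rho\in\Cw([0,T];L^\tg(\Omega)),\qquad\uu\in L^2H^1_0,\qquad\rho\uu\in\Cw([0,T];L^{\frac{2\tg}{\tg+1}}(\Omega)),\\
c\in L^2H^2\cap C([0,T];H^1(\Omega)),\qquad\partial_tc\in L^2(\OT),
\end{gathered}
\end{equation}
and with the following properties.
\begin{enumerate}
\item For all $\tau\in[0,T]$, $\varphi\in C^1_c([0,T]\times\RR^3)$ and $\PPsi\in C^1_c([0,T]\times\Omega;\RR^3)$,
\begin{align}
&\int_0^\tau\!\!\int_\Omega\bigl(\rho\partial_t\varphi+\rho\uu\cdot\nabla\varphi\bigr)=\int_\Omega\rho(\tau)\varphi(\tau)-\int_\Omega\rho^0\varphi(0),\label{mass}\\
&\int_0^\tau\!\!\int_\Omega\bigl(\rho\uu\cdot\partial_t\PPsi+\rho\uu\otimes\uu:\nabla\PPsi+\Pa(\rho)\Div\PPsi-\mu\nabla\uu:\nabla\PPsi\nonumber\\
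&\qquad-(\lambda+\mu)\Div\uu\Div\PPsi+\alpha\rho\nabla c\cdot\PPsi\bigr)=\int_\Omega(\rho\uu)(\tau)\cdot\PPsi(\tau)-\int_\Omega\rho^0\uu^0\cdot\PPsi(0),\label{momentum}\\
&\int_0^\tau\!\!\int_\Omega\bigl(\beta c\,\partial_t\varphi-\kappa\nabla c\cdot\nabla\varphi-\alpha(c-\rho)\varphi\bigr)=\beta\int_\Omega c(\tau)\varphi(\tau)-\beta\int_\Omega c^0\varphi(0).\label{parabolic}
\end{align}
\item For all $b\in\mathcal F$ and $\varphi\in C^1_c([0,T)\times\RR^3)$,
\begin{equation}\label{renorm}
\int_\OT\bigl(b(\rho)\partial_t\varphi+b(\rho)\uu\cdot\nabla\varphi-B(\rho)\Div\uu\,\varphi\bigr)=-\int_\Omega b(\rho^0)\varphi(0).
\end{equation}
\item For almost all $t\in(0,T)$,
\begin{equation}\label{energy}
E(t)+\int_0^t\!\!\int_\Omega\bigl(\mu|\nabla\uu|^2+(\lambda+\mu)|\Div\uu|^2+\beta|\partial_tc|^2\bigr)\leq E_0,
\end{equation}
where $E:=\int_\Omega\bigl(\frac12\rho|\uu|^2+W(\rho)+\frac\alpha2|\rho-c|^2+\frac\kappa2|\nabla c|^2\bigr)$ and $E_0$ is the same integral for $(\rho^0,\uu^0,c^0)$.
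\end{enumerate}
\end{definition}

\section{Main Result}\label{Sec3}

A Young measure over a bounded open set $U$ is a weakly-$*$ measurable family $\nu=(\nu_y)_{y\in U}$ of probability measures on $\RR$. We write $\langle\nu,b\rangle(y):=\int b(\xi)\dd\nu_y(\xi)$. A function $f$ induces the Young measure $(\nu_f)_y:=\delta_{f(y)}$. The symbol $\weakstar$ refers to $L^\infty_{\mathrm w^*}(U;\mathcal M(\RR))$, the dual of $L^1(U;C_0(\RR))$. We prove the following statement, which is \cite[Theorem~3.2]{RW}.

\begin{theorem}\label{main}
Let $T,\mu,\lambda,\kappa,\alpha,\beta>0$, let $\Omega\subseteq\RR^3$ be a bounded domain with regular boundary, and let $P$ be admissible with growth rate $\gamma\in(1,\infty)$. Let $(\rho_n,\uu_n,c_n)$, $n\in\NN$, be finite energy weak solutions on $[0,T]$ whose initial data satisfy
\begin{equation}\label{data}
K:=\sup_{n}\Bigl(\|\rho_n^0\|_{L^\tg(\Omega)}+\|\uu_n^0\|_{L^{\frac{2\tg}{\tg-1}}(\Omega)}+\|c_n^0\|_{H^1(\Omega)}\Bigr)<\infty
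\end{equation}
and, for some Young measure $\nu^0$ over $\Omega$,
\[
\nu_{\rho_n^0}\weakstar\nu^0,\qquad\uu_n^0\to\uu^0\ \text{ in }L^{\frac{2\tg}{\tg-1}}(\Omega),\qquad c_n^0\weak c^0\ \text{ in }H^1(\Omega).
\]
Then there are $\delta\in(1,\infty)$, a Young measure $\nu$ over $\OT$, a triple $(\rho,\uu,c)$ with the regularity \eqref{regularity}, functions $\oP\in L^\delta(\OT)$ and $\rho^0\in L^\tg(\Omega)$, and a subsequence for which the following holds.
\begin{enumerate}
\item[(i)] We have $\nu_{\rho_n}\weakstar\nu$, $\rho_n^0\weak\rho^0$ in $L^\tg(\Omega)$, and
\begin{align*}
&\rho_n\to\rho\ \text{ in }\Cw([0,T];L^\tg(\Omega)),&&\rho_n\uu_n\to\rho\uu\ \text{ in }\Cw([0,T];L^{\frac{2\tg}{\tg+1}}(\Omega)),\\
&\uu_n\weak\uu\ \text{ in }L^2H^1_0,&&c_n\to c\ \text{ in }L^2H^1,\\
&\Pa(\rho_n)\weak\oP\ \text{ in }L^\delta(\OT),&&\rho_n\nabla c_n\weak\rho\nabla c\ \text{ in }L^2L^{\frac{6\tg}{\tg+6}}.
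\end{align*}
\item[(ii)] Almost everywhere, $\nu$ and $\nu^0$ are supported in $[0,\infty)$, and
\[
\rho=\langle\nu,\xi\rangle,\qquad\oP=\langle\nu,\Pa\rangle,\qquad\rho^0=\langle\nu^0,\xi\rangle.
\]
\item[(iii)] The identities \eqref{mass}--\eqref{parabolic} hold with $\oP$ in place of $\Pa(\rho)$.
\item[(iv)] With $\osc$ as in \eqref{kinetic strong}, every $\psi\in C^1_c([0,T)\times\Omega\times\RR)$ satisfies
\begin{equation}\label{kinetic}
\int_\OT\Bigl\langle\nu,\ \partial_t\psi+\uu\cdot\nabla\psi+(\xi\partial_\xi\psi-\psi)(\osc-\Div\uu)\Bigr\rangle=-\int_\Omega\bigl\langle\nu^0,\psi(0,\cdot,\cdot)\bigr\rangle.
\end{equation}
\end{enumerate}
\end{theorem}

\section{Uniform Estimates}\label{Sec4}

In this section $(\rho,\uu,c)$ is any member of the sequence in Theorem~\ref{main}, and $G$ is its effective viscous flux \eqref{def G}. Constants $C$ depend only on $\Omega$, $T$, $P$, the coefficients and $K$. We begin with the consequences of the energy inequality.

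\begin{lemma}\label{lem energy}
We have
\begin{equation}\label{bounds 1}
\|\rho\|_{L^\infty L^\tg}+\|\rho|\uu|^2\|_{L^\infty L^1}+\|\uu\|_{L^2H^1}+\|c\|_{L^\infty H^1}+\|c\|_{L^2H^2}+\|\partial_tc\|_{L^2L^2}\leq C.
\end{equation}
Moreover, $\|\Pa(\rho)\|_{L^\infty L^1}+\|G\|_{L^1(\OT)}\leq C$ and
\begin{equation}\label{bounds 2}
\|\rho\uu\|_{L^\infty L^{\frac{2\tg}{\tg+1}}\cap L^2L^{3/2}}+\|\rho\uu\otimes\uu\|_{L^2L^{12/11}}+\|\rho\nabla c\|_{L^\infty L^1\cap L^2L^{\frac{6\tg}{\tg+6}}}\leq C.
\end{equation}
\end{lemma}

\begin{proof}
H\"older's inequality and \eqref{growth} give $E_0\leq C$. Hence \eqref{energy} and \eqref{growth} bound $\rho$ in $L^\infty L^\gamma$, the functions $\sqrt\rho\,\uu$, $\rho-c$, $\nabla c$ in $L^\infty L^2$, and $\nabla\uu$, $\partial_tc$ in $L^2L^2$. Then $c=\rho-(\rho-c)$ is bounded in $L^\infty L^1$, and thus in $L^\infty H^1$ by Poincar\'e's inequality. In turn, $\rho$ is bounded in $L^\infty L^2$.

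By \eqref{parabolic}, for almost all $t$ the function $c(t)$ is a weak solution of $\kappa\Delta c=\beta\partial_tc+\alpha(c-\rho)$ with homogeneous Neumann condition. The elliptic estimate $\|c\|_{H^2}\leq C(\|\Delta c\|_{L^2}+\|c\|_{L^2})$ for this problem \cite[Theorem~9.26]{Br} completes the proof of \eqref{bounds 1}. The other bounds follow from \eqref{growth}, H\"older's inequality, $H^1(\Omega)\hookrightarrow L^6(\Omega)$ and $\tg\geq2$.
\end{proof}

The next lemma contains all that we need from the momentum equation in this section.

\begin{lemma}\label{lem test}
Let $\PPsi\in C([0,T]\times\overline\Omega;\RR^3)$ vanish on $[0,T]\times\partial\Omega$, with $\nabla\PPsi\in L^\infty(\OT)$ and $\partial_t\PPsi\in L^2L^3$. Then
\[
\Bigl|\int_\OT G\Div\PPsi\Bigr|\leq C\bigl(\|\PPsi\|_{L^\infty(\OT)}+\|\curl\PPsi\|_{L^2L^2}+\|D_t\PPsi\|_{L^2L^3}\bigr).
\]
\end{lemma}

\begin{proof}
We have $|\PPsi|\leq\|\nabla\PPsi\|_{L^\infty}d$, so cutting $\PPsi$ off in a thin boundary layer keeps its gradient bounded. Extending it constantly in time and mollifying, we obtain $\PPsi_k\in C^1_c([0,T]\times\Omega)$ with $\PPsi_k\to\PPsi$ uniformly, $\nabla\PPsi_k\to\nabla\PPsi$ boundedly almost everywhere, and $\partial_t\PPsi_k\to\partial_t\PPsi$ in $L^2L^3$. By Lemma~\ref{lem energy}, \eqref{momentum} therefore holds for $\PPsi$. For fields in $H^1_0(\Omega)$, integration by parts gives
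\[
\int_\Omega\nabla\uu:\nabla\PPsi=\int_\Omega\bigl(\Div\uu\Div\PPsi+\curl\uu\cdot\curl\PPsi\bigr).
\]
Thus \eqref{momentum} with $\tau=T$ becomes
\begin{align*}
\int_\OT G\Div\PPsi={}&\int_\Omega(\rho\uu)(T)\cdot\PPsi(T)-\int_\Omega\rho^0\uu^0\cdot\PPsi(0)\\
&+\int_\OT\bigl(\mu\curl\uu\cdot\curl\PPsi-\rho\uu\cdot D_t\PPsi-\alpha\rho\nabla c\cdot\PPsi\bigr).
\end{align*}
The claim follows from Lemma~\ref{lem energy}; by weak continuity, its first bound for $\rho\uu$ holds at $t=T$ as well.
\end{proof}

We now prove \eqref{key intro}. For $s>0$ and $g\in L^\infty(\OT)$, extended by zero outside $\Omega$, let
\[
H_s(z):=(4\pi s)^{-3/2}e^{-|z|^2/4s},\qquad S_sg(t,\cdot):=H_s*g(t,\cdot).
\]
Then $\partial_sS_sg=\Delta S_sg$, and $S_sg\to g$ boundedly almost everywhere as $s\to0$. By scaling,
\begin{equation}\label{kernel}
\|\nabla H_s\|_{L^1}=Cs^{-1/2},\qquad\|H_s\|_{L^2}+\|\nabla H_s\|_{L^{6/5}}+\int_{\RR^3}|z|^{1/2}|\nabla^2H_s(z)|\dd z=Cs^{-3/4}.
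\end{equation}

\begin{lemma}\label{lem key}
Let $b\in\mathcal F$ and $g:=b(\rho)$. Let $\varphi$ be Lipschitz continuous on $[0,T]\times\overline\Omega$ and vanish on $[0,T]\times\partial\Omega$. Then
\[
\Bigl|\int_\OT\varphi\,G\,(g-S_sg)\Bigr|\leq C\,\|b\|_*\,\|\varphi\|_{W^{1,\infty}(\OT)}\,s^{1/4}\qquad\text{for }0<s\leq1.
\]
\end{lemma}

\begin{proof}
We may assume $\|b\|_*=\|\varphi\|_{W^{1,\infty}(\OT)}=1$. Extend $g$, $\uu$ and $f:=-B(\rho)\Div\uu$ by zero outside $\Omega$. Then $|g|\leq1$, $|f|\leq|\Div\uu|$ and $\uu\in L^2(0,T;H^1(\RR^3))$, and \eqref{renorm} states that $\partial_tg+\Div(g\uu)=f$ in $(0,T)\times\RR^3$. Put $w:=S_sg$. Convolution with $\nabla H_s$ gives
\[
\partial_t\nabla w=\nabla H_s*f-\nabla^2H_s*(g\uu).
\]
In particular, $\nabla w\in H^1(0,T;H^2(\Omega))$ has a representative that is continuous on $[0,T]\times\overline\Omega$. Adding $(\uu\cdot\nabla)\nabla w=(\nabla^2H_s*g)\uu$, we find for almost all $t$
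\[
D_t\nabla w(x)=(\nabla H_s*f)(x)+\int_{\RR^3}\nabla^2H_s(z)\bigl(\uu(x)-\uu(x-z)\bigr)g(x-z)\dd z.
\]
The increment $\uu-\uu(\cdot-z)$ has norm at most $|z|\,\|\nabla\uu\|_{L^2}$ in $L^2(\RR^3)$ and at most $C\|\nabla\uu\|_{L^2}$ in $L^6(\RR^3)$. By interpolation, its norm in $L^3(\RR^3)$ is at most $C|z|^{1/2}\|\nabla\uu\|_{L^2}$. We apply Young's inequality $L^{6/5}*L^2\subseteq L^3$ to the first term and Minkowski's inequality to the second. With \eqref{kernel} and \eqref{bounds 1}, this yields
\begin{equation}\label{w bounds}
\|D_t\nabla w\|_{L^2L^3}\leq Cs^{-3/4},\qquad\text{and also}\qquad\|\nabla w\|_{L^\infty(\OT)}\leq Cs^{-1/2}\leq Cs^{-3/4}.
\end{equation}

Since $\nabla^2w$ is bounded for fixed $s$, Lemma~\ref{lem test} applies to $\PPsi:=\varphi\nabla w$. We compute
\[
\Div\PPsi=\varphi\Delta w+\nabla\varphi\cdot\nabla w,\qquad\curl\PPsi=\nabla\varphi\times\nabla w,\qquad D_t\PPsi=\varphi D_t\nabla w+(D_t\varphi)\nabla w.
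\]
As $\|D_t\varphi\|_{L^2L^3}+\|G\|_{L^1(\OT)}\leq C$, Lemma~\ref{lem test} and \eqref{w bounds} imply
\[
\Bigl|\frac{\mathrm d}{\mathrm ds}\int_\OT\varphi\,G\,S_sg\Bigr|=\Bigl|\int_\OT\varphi\,G\,\Delta w\Bigr|\leq Cs^{-3/4}.
\]
By dominated convergence, $\int_\OT\varphi GS_sg\to\int_\OT\varphi Gg$ as $s\to0$. Integration in $s$ proves the lemma.
\end{proof}

Its first consequence is the higher integrability of the pressure.

\begin{lemma}\label{lem pressure}
With $\delta:=1+\frac1{30\tg}$, we have $\|\Pa(\rho)\|_{L^\delta(\OT)}\leq C$.
\end{lemma}

\begin{proof}
\emph{Large densities.} Fix $b_1\in C^1(\RR;[0,1])$ with $b_1=0$ on $(-\infty,\frac12]$ and $b_1=1$ on $[1,\infty)$. For $M\geq1$, let $b(r):=b_1(r/M)$, $g:=b(\rho)$ and $s:=1/M$. Then $\|b\|_*=\|b_1\|_*$ and $\mathbf 1_{\{\rho\geq M\}}\leq g\leq2\rho/M$. Hence
\[
\|g\|_{L^\infty L^2}\leq CM^{-1},\qquad\|S_sg\|_{L^\infty(\OT)}\leq\|H_s\|_{L^2}\|g\|_{L^\infty L^2}\leq CM^{-1/4}.
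\]
Lemma~\ref{lem key} with $\varphi=d$ and Lemma~\ref{lem energy} now give
\begin{equation}\label{interior}
\int_\OT d\,\Pa(\rho)\,g=\int_\OT d\,G\,(g-S_sg)+\int_\OT d\,G\,S_sg+(\lambda+2\mu)\int_\OT d\,g\Div\uu\leq CM^{-1/4}.
\end{equation}

\emph{The boundary layer.} Since $\partial\Omega$ is of class $C^2$, the function $d$ is $C^2$ near $\partial\Omega$ \cite[Lemma~14.16]{GT}. Choose $h_0\in(0,1]$ and $\mathbf N\in C^1(\overline\Omega;\RR^3)$ with $\mathbf N=\nabla d$ on $\{d<h_0\}$. For $0<h\leq h_0$, the field $\PPsi:=\min\{d,h\}\,\mathbf N$ satisfies
\[
|\PPsi|\leq Ch,\qquad|\Div\PPsi-\mathbf 1_{\{d<h\}}|\leq Ch,\qquad\|\nabla\PPsi\|_{L^6(\Omega)}\leq Ch^{1/6},
\]
because the layer $\{d<h\}$ has volume at most $Ch$. In particular, $\|D_t\PPsi\|_{L^2L^3}\leq\|\uu\|_{L^2L^6}\|\nabla\PPsi\|_{L^6}\leq Ch^{1/6}$. By Lemmas~\ref{lem energy} and \ref{lem test},
\begin{equation}\label{layer}
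\int_0^T\!\!\int_{\{d<h\}}\Pa(\rho)\leq\int_\OT G\Div\PPsi+(\lambda+2\mu)\int_\OT\Div\uu\Div\PPsi+Ch\leq Ch^{1/6}.
\end{equation}
For $h_0<h\leq1$, the resulting bound is immediate from Lemma~\ref{lem energy}.

\emph{Conclusion.} We combine \eqref{interior} and \eqref{layer} with $h:=M^{-3/14}$:
\[
\int_{\{\rho\geq M\}}\Pa(\rho)\leq Ch^{1/6}+Ch^{-1}M^{-1/4}\leq CM^{-1/28}.
\]
On $\{2^k\leq\rho<2^{k+1}\}$, $k\geq0$, we have $\Pa(\rho)^{\delta-1}\leq C2^{k/30}$ by \eqref{growth}. Therefore
\[
\int_\OT\Pa(\rho)^\delta\leq C+C\sum_{k\geq0}2^{k/30-k/28}\leq C.\qedhere
\]
\end{proof}

\begin{remark}\label{rem boundary}
The estimate \eqref{layer} only needs a Lipschitz boundary. In a chart where $\Omega=\{x_3>a(x_1,x_2)\}$, the function $x_3-a$ is comparable to $d$, and the same computation applies to $\PPsi=\zeta\min\{x_3-a,h\}\mathbf e_3$ with a smooth cut-off function $\zeta\geq0$. Thus our proof covers every Lipschitz domain on which the $H^2$-estimate for the Neumann problem holds.
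\end{remark}

\section{Proof of the Main Theorem}\label{Sec5}

We first pass to the limit in the hydrodynamic equations and then derive the kinetic equation. The exponent $\delta\in(1,2)$ is the one from Lemma~\ref{lem pressure}.

\begin{proposition}\label{prop limit}
Under the hypotheses of Theorem~\ref{main}, there are a subsequence and limits with the stated regularity for which (i)--(iii) hold.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem energy}, Proposition~\ref{prop Young} and Lemma~\ref{lem Aubin}, a subsequence satisfies $\nu_{\rho_n}\weakstar\nu$, $\uu_n\weak\uu$ in $L^2H^1_0$, and $c_n\to c$ weakly in $L^2H^2\cap H^1(0,T;L^2(\Omega))$ and strongly in $L^2H^1$. Moreover, $c\in C([0,T];H^1(\Omega))$. We define $\rho$, $\oP$ and $\rho^0$ by the formulas in (ii). By Proposition~\ref{prop Young} and Lemma~\ref{lem pressure}, they are the weak limits of $\rho_n$ in $L^\tg(\OT)$, of $\Pa(\rho_n)$ in $L^\delta(\OT)$ and of $\rho_n^0$ in $L^\tg(\Omega)$. The same proposition gives the assertion on the supports.

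All fluxes and the force in \eqref{mass} and \eqref{momentum} are bounded in $L^2L^1$. Thus Lemma~\ref{lem Cw} applies to $\rho_n$ with $p=\tg$ and to $\rho_n\uu_n$ with $p=\frac{2\tg}{\tg+1}\geq\frac43$. The first application gives $\rho_n\to\rho$ in $\Cw([0,T];L^\tg(\Omega))$ and $\rho_n\uu_n\to\rho\uu$ in $\mathcal D'(\OT)$. The second gives $\rho_n\uu_n\to\rho\uu$ in $\Cw([0,T];L^{\frac{2\tg}{\tg+1}}(\Omega))$ and $\rho_n\uu_n\otimes\uu_n\to\rho\uu\otimes\uu$ in $\mathcal D'(\OT)$. Since $\nabla c_n$ converges strongly in $L^2(\OT)$, we also have $\rho_n\nabla c_n\to\rho\nabla c$ in $\mathcal D'(\OT)$. By \eqref{bounds 2}, the last two products converge weakly in $L^2L^{12/11}$ and in $L^2L^{\frac{6\tg}{\tg+6}}$, respectively. This proves (i).

Finally, $c_n(\tau)\weak c(\tau)$ in $L^2(\Omega)$ for each $\tau\in[0,T]$, and $\rho_n^0\uu_n^0\weak\rho^0\uu^0$ in $L^1(\Omega)$. Hence every term of \eqref{mass}--\eqref{parabolic} converges, and (iii) follows.
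\end{proof}

The second consequence of Lemma~\ref{lem key} identifies the products in the renormalized equation.

\begin{lemma}\label{lem flux}
Along the subsequence of Proposition~\ref{prop limit}, we have for every $b\in C_c^\infty(\RR)$
\[
b(\rho_n)\uu_n\weak\langle\nu,b\rangle\uu,\qquad b(\rho_n)\Div\uu_n\weak\bigl\langle\nu,b\,(\Div\uu-\osc)\bigr\rangle\qquad\text{in }L^2(\OT).
\]
\end{lemma}

\begin{proof}
Both sequences are bounded in $L^2(\OT)$, so it suffices to find their limits in $\mathcal D'(\OT)$. The functions $g_n:=b(\rho_n)$ are uniformly bounded and converge weakly to $g:=\langle\nu,b\rangle$. By \eqref{renorm}, Lemma~\ref{lem Cw} applies to them with $p=2$. As the limit is already identified, no further extraction is needed. We obtain $g_n\to g$ in $\Cw([0,T];L^2(\Omega))$ and the first claim.

For fixed $s>0$, it follows that $S_sg_n\to S_sg$ pointwise and boundedly, and hence in $L^{\delta'}(\OT)$. The effective viscous fluxes $G_n$ converge weakly in $L^\delta(\OT)$ to $\overline G:=\oP-(\lambda+2\mu)\Div\uu$. For $\varphi\in C_c^\infty(\OT)$ and $0<s\leq1$, Lemma~\ref{lem key} thus gives
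\[
\limsup_{n\to\infty}\Bigl|\int_\OT\varphi\,G_ng_n-\int_\OT\varphi\,\overline G\,S_sg\Bigr|\leq C\|b\|_*\|\varphi\|_{W^{1,\infty}(\OT)}s^{1/4}.
\]
Letting $s\to0$, we conclude that $G_ng_n\to\overline Gg$ in $\mathcal D'(\OT)$. Since $\Pa b$ is continuous with compact support, $\Pa(\rho_n)g_n$ converges weakly to $\langle\nu,\Pa b\rangle$. Consequently, in $\mathcal D'(\OT)$,
\[
g_n\Div\uu_n=\frac{\Pa(\rho_n)g_n-G_ng_n}{\lambda+2\mu}\longrightarrow\frac{\langle\nu,\Pa b\rangle-\overline Gg}{\lambda+2\mu}=\bigl\langle\nu,b\,(\Div\uu-\osc)\bigr\rangle.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In view of Proposition~\ref{prop limit}, only (iv) remains. Let $b\in C_c^\infty(\RR)$ and $\varphi\in C_c^\infty([0,T)\times\Omega)$. Then $B\in C_c^\infty(\RR)$ as well. We let $n\to\infty$ in \eqref{renorm}, using Lemma~\ref{lem flux} for $b$ and for $B$, and $\nu_{\rho_n^0}\weakstar\nu^0$ for the initial term. The result is
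\[
\int_\OT\bigl\langle\nu,\ b\,\partial_t\varphi+b\,\uu\cdot\nabla\varphi+B\,(\osc-\Div\uu)\varphi\bigr\rangle=-\int_\Omega\langle\nu^0,b\rangle\varphi(0),
\]
which is \eqref{kinetic} for $\psi=\varphi b$. Any $\psi\in C^1_c([0,T)\times\Omega\times\RR)$ is a $C^1$-limit of finite sums of such products with supports in a fixed compact set. Both sides of \eqref{kinetic} are continuous under this convergence, because $\uu$, $\Div\uu$ and $\oP$ are integrable and $\Pa$ is locally bounded.
\end{proof}

\section{Conclusions}\label{Sec6}

We have proved the homogenization theorem of \cite{RW} for all admissible pressures and all $\gamma>1$, with the same convergences and the same effective system. Its two difficult ingredients both come from Lemma~\ref{lem key}. Since that lemma requires only an $L^1$-bound for the pressure, it is available before the higher integrability and can be used to prove it. The order parameter enters only through the bounds for $\rho$ in $L^\infty L^2$ and for $\rho\nabla c$ in $L^1(\OT)$.

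The theorem asserts the existence of some $\delta>1$, and we have not optimized this exponent. The auxiliary estimate in \cite[Lemma~4.4]{RW} gives a larger value, which our argument does not recover and which is not needed for the theorem.

\appendix
\section{Compactness Results and Weak Continuity in Time}\label{App}

We use three textbook results. The first is the fundamental theorem on Young measures, see \cite{Ba} or \cite[Theorem~6.2]{Pe}.

\begin{proposition}\label{prop Young}
Let $U$ be a bounded open set and let $(f_n)$ be non-negative and bounded in $L^1(U)$. Then a subsequence of $(\nu_{f_n})$ converges weakly-$*$ to a Young measure. Whenever $\nu_{f_n}\weakstar\nu$, the measures $\nu_y$ are supported in $[0,\infty)$ for almost all $y$. In this case $F(f_n)\weak\langle\nu,F\rangle$ in $L^p(U)$ for every $p\in(1,\infty)$ and every $F\in C(\RR)$ such that $(F(f_n))$ is bounded in $L^p(U)$.
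\end{proposition}

The second combines the Aubin--Lions lemma \cite[Corollary~4]{Si} with \cite[Section~5.9, Theorem~4]{Ev}.

\begin{lemma}\label{lem Aubin}
The space $L^2H^2\cap H^1(0,T;L^2(\Omega))$ embeds compactly into $L^2H^1$ and continuously into $C([0,T];H^1(\Omega))$.
\end{lemma}

For the third we recall the short proof.

\begin{lemma}\label{lem Cw}
Let $\frac65<p<\infty$ and let $(v_n)$ be bounded in $L^\infty L^p$. Assume that $\frac{\mathrm d}{\mathrm dt}\int_\Omega v_n\phi$ is bounded in $L^2(0,T)$ for each $\phi\in C_c^\infty(\Omega)$. Then the $v_n$ have representatives in $\Cw([0,T];L^p(\Omega))$, and a subsequence converges in this space to some $v$. If also $z_n\weak z$ in $L^2H^1_0$, then $v_nz_n\to vz$ in $\mathcal D'(\OT)$ along this subsequence.
\end{lemma}

\begin{proof}
For $\phi$ in a countable subset of $C_c^\infty(\Omega)$ that is dense in $L^{p'}(\Omega)$, the functions $t\mapsto\int_\Omega v_n\phi$ are bounded in $H^1(0,T)\hookrightarrow C^{1/2}([0,T])$. The Arzel\`a--Ascoli theorem, a diagonal argument and the uniform $L^p$-bound give the first claim. As $p>\frac65$, the embedding $L^p(\Omega)\hookrightarrow H^{-1}(\Omega)$ is compact. Hence $v_n(t)\to v(t)$ in $H^{-1}(\Omega)$ for every $t$, and $v_n\to v$ in $L^2H^{-1}$ by dominated convergence. For $\varphi\in C_c^\infty(\OT)$, we pair this with $\varphi z_n\weak\varphi z$ in $L^2H^1_0$.
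\end{proof}

\end{document}
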